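\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\P{\mathbb{P}}
\newcommand\sA{\mathcal{A}}
\DeclareMathOperator\trace{trace}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\Herm{Herm}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Res{Res}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}

\begin{document}
\title[Rank one projections and complex phase retrieval]{Rank one projections and the minimal number of measurements for complex phase retrieval}
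\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m(M)$ be the least size of a frame that admits phase retrieval in $\C^M$, and let $\alpha$ be the number of ones in the binary expansion of $M-1$. Previous general lower bounds for $m(M)$ come from non-embedding theorems for projective space and make no use of the ranks of the measurements. We show that rank one measurements force additional Euler classes to vanish, and deduce a stronger bound. This bound is attained in several infinite families of dimensions: $m(M)=4M-3-\alpha$ when $\alpha\le2$, and also when $M$ is odd and $\alpha\le4$. In particular we find $m(M)$ for every odd $M\le61$, we show that $m(6)=19$, and we prove that frames need more measurements than general Hermitian forms in infinitely many dimensions.
\end{abstract}
\maketitle

\section{Introduction}
A basic question in phase retrieval, going back to \cite{BCE}, asks how many intensity measurements it takes to determine every vector in $\C^M$ up to a global phase. In \cite{Edi} Edidin studied the corresponding question for orthogonal projections in $\R^M$. He proved that the measurement map is injective exactly when it is an immersion, and he observed that projections of rank one give extra obstructions because their kernels are large. In this paper we use the same two principles over $\C$. There, as few as three rank one projections produce a new topological obstruction, and it is strong enough to give the exact number of measurements in many dimensions.

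We first fix notation. For a collection $\Phi=(P_1,\ldots,P_N)$ of orthogonal projections in $\C^M$, $M\ge2$, define
$$\sA_\Phi\colon \C^M/S^1\to\R^N,\qquad x\mapsto\left(\|P_1x\|^2,\ldots,\|P_Nx\|^2\right).$$
We say that $\Phi$ \emph{admits phase retrieval} if $\sA_\Phi$ is injective. When all the $P_i$ have rank one this is the usual phase retrieval problem for a frame. Let $m(M)$ be the least $N$ for which some $N$ rank one projections admit phase retrieval. Write $\alpha(k)$ for the number of ones in the binary expansion of $k$. Throughout the paper
$$n=M-1,\qquad \alpha=\alpha(n).$$

Bandeira, Cahill, Mixon and Nelson \cite{BCMN} conjectured that $m(M)=4M-4$ and proved this for $M=2,3$. Conca, Edidin, Hering and Vinzant \cite{CEHV} showed that $m(M)\le 4M-4$, with equality when $M=2^k+1$. Vinzant \cite{Vin} then disproved the conjecture with $11$ vectors in $\C^4$, and Huang and Kim \cite{HK} recently proved that $m(4)=11$. M.~Kim \cite{Kim} found $19$ vectors in $\C^6$, leaving open whether $m(6)$ is $18$ or $19$. The best general lower bound has been that of Heinosaari, Mazzarella and Wolf \cite{HMW} (see also \cite{WX}):
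\begin{equation}\label{eq.old}
m(M)\ge\begin{cases}4M-2\alpha & \text{if $M$ is odd and $\alpha\equiv3\bmod4$,}\\
4M-2\alpha-1 & \text{if $M$ is odd and $\alpha\equiv2\bmod4$,}\\
4M-2\alpha-2&\text{otherwise.}\end{cases}
\end{equation}
It follows from non-embedding theorems for complex projective space \cite{AH,May}, so it holds for measurements of any rank.

Our main result is a lower bound which depends on the presence of rank one measurements.

\begin{Thm}\label{Thm.lower}
Suppose that $\alpha\ge2$, that $\Phi=(P_1,\ldots,P_N)$ admits phase retrieval in $\C^M$, and that at least three of the $P_i$ have rank one. Then
$$N\ge\begin{cases}4M-2\alpha+1 & \text{if $M$ is odd and $\alpha\equiv0\bmod4$,}\\
4M-2\alpha & \text{if $M$ is even and $\alpha\equiv0\bmod4$,}\\
4M-2\alpha & \text{if $M$ is odd and $\alpha\equiv3\bmod4$,}\\
4M-2\alpha-1&\text{otherwise.}\end{cases}$$
In particular these are lower bounds for $m(M)$.
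\end{Thm}

For $\alpha\ge2$ this improves \eqref{eq.old} in every even dimension, and in every odd dimension with $\alpha\equiv0,1\bmod4$. The gain is at most three, but in the following cases it leaves nothing further to be gained.

\begin{Thm}\label{Thm.exact}
If $\alpha\le2$, or if $M$ is odd and $\alpha\le4$, then
$$m(M)=4M-3-\alpha.$$
If $M$ is even and $\alpha\in\{3,4\}$, then $m(M)$ is $4M-4-\alpha$ or $4M-3-\alpha$.
\end{Thm}

\begin{Cor}\label{cor.small}
We have $m(6)=19$, and $m(M)=4M-3-\alpha$ for every odd $M\le61$.
\end{Cor}

The first values are as follows.
$$\begin{array}{c|cccccccccccccc}
M&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
m(M)&4&8&11&16&19&23&25\text{--}26&32&35&39&41\text{--}42&47&49\text{--}50&54
\end{array}$$

Theorem \ref{Thm.lower} cannot be obtained from a non-embedding theorem, because it is false for general quadratic measurements.

\begin{Cor}\label{cor.gap}
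Let $M=2^k+2$ with $k\ge1$. Then there are $4M-6$ Hermitian forms which determine every vector in $\C^M$ up to phase, but the smallest frame which does so has $4M-5$ elements.
\end{Cor}

\begin{Remark}
The case $M=4$ of these results is the theorem of \cite{HK,Vin}. The integrality theorems we use are those of Atiyah--Hirzebruch and Mayer, which also lie behind \eqref{eq.old}. What is new is the supply of bundles with vanishing Euler class to which they can be applied (Propositions \ref{Prop.proj} and \ref{Prop.grass}). For the upper bound in Theorem \ref{Thm.exact} we give a rank one version of the construction of $4M-3-\alpha$ Hermitian forms due to Milgram \cite{Mil} and used in \cite{HMW}.
\end{Remark}

\begin{Remark}
We do not determine $m(M)$ for all $M$. The first even dimension left open is $M=8$ and the first odd one is $M=63$.
\end{Remark}

\section{Background in algebraic topology}
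Here we collect the facts about characteristic classes that will be used. A general reference is \cite{LM}. We write $[z^k]f$ for the coefficient of $z^k$ in a power series $f$. We will often use Legendre's formula in the following form: the exact power of $2$ dividing $\binom{2k}{k}$ is $2^{\alpha(k)}$.

\subsection{Integrality theorems}
If $\xi$ is a real vector bundle with total Pontryagin class $\prod(1+x_i^2)$, set
$$\hat A(\xi)=\prod_i\frac{x_i}{2\sinh(x_i/2)},\qquad C(\xi)=\prod_i\cosh(x_i/2).$$
These rational cohomology classes are multiplicative in direct sums and equal $1$ on trivial bundles. If $\xi$ is complex, the $x_i$ may be taken to be its Chern roots. For a manifold $B$ we write $\hat A(B)=\hat A(TB)$.

\begin{Thm}[Atiyah--Hirzebruch \cite{AH}, Mayer \cite{May}]\label{Thm.int}
Let $B$ be a closed oriented manifold. Let $\eta$ be an oriented real vector bundle on $B$ of rank $2l>0$ whose rational Euler class is zero.
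\begin{enumerate}
\item[(a)] If $c\in H^2(B;\Z)$ reduces to $w_2(\eta)$, then $2^{l-1}e^{c/2}C(\eta)$ is the Chern character of a complex vector bundle.
\item[(b)] Suppose that $w_2(\eta)=w_2(B)$, that $\dim B$ and $2l$ are divisible by $4$, and that $\dim B+2l\equiv4\bmod8$. Then $2^{l-1}\int_B\hat A(B)\,C(\eta)$ is an even integer.
\end{enumerate}
\end{Thm}

Let us recall where these statements come from. The characters of the two half-spin representations of $\mathrm{Spin}(2l)$ have sum $2^lC(\eta)$, and their difference is a multiple of the Euler class. So the class in (a) is the Chern character of a half-spinor bundle for a $\mathrm{Spin}^c$ structure on $\eta$. In (b) the bundle $TB\oplus\eta$ is spin, and the number in question is the index of the Dirac operator of $B$ twisted by the half-spinors of $\eta$. Half-spin representations are real in rank $0\bmod 8$ and quaternionic in rank $4\bmod 8$. Thus the kernel and cokernel of this operator are quaternionic vector spaces.

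\subsection{Projective spaces and Grassmannians}
Let $\Gr_r(V)$ be the Grassmannian of $r$-planes in a complex vector space $V$ and let $S$ be its tautological bundle. The Grassmannian is simply connected, so every real bundle on it is orientable. Its cohomology ring is generated by the Chern classes of $S$.

On $\P^u=\Gr_1(\C^{u+1})$ put $H=S^*$ and $h=c_1(H)$. The tangent bundle is stably isomorphic to $H^{\oplus(u+1)}$. The Chern character identifies $K(\P^u)$ with $\Z[z]/(z^{u+1})$, where $z=e^h-1$.

The manifold $G=\Gr_2(\C^M)$ has real dimension $4n-4$, and $TG\oplus\End(S)\cong(S^*)^{\oplus M}$. If $a,b$ are the Chern roots of $S^*$, then for every symmetric power series $f$
\begin{equation}\label{eq.integral}
\int_Gf(a,b)=-\tfrac12\,[a^nb^n]\,(a-b)^2f(a,b).
\end{equation}
Indeed, on the Schur polynomial $(a^pb^q-a^qb^p)/(a-b)$ with $p>q$, both sides equal $1$ i $(p,q)=(n,n-1)$ and $0$ otherwise.

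\section{Proof of Theorem \ref{Thm.lower}}
Throughout this section $\Phi$ admits phase retrieval and $P_1,P_2,P_3$ have rank one. We let $\phi_1,\phi_2,\phi_3$ be unit vectors spanning their images.

\subsection{Bundles associated to a collection of projections}
We begin with two well known consequences of injectivity \cite{BCMN}. The first is the complex form of Edidin's spanning condition \cite[Theorem 1.1]{Edi}.

\begin{Lemma}\label{lem.inj}
\begin{enumerate}
\item[(a)] If $x\neq0$ and $\Re\langle P_ix,y\rangle=0$ for all $i$, then $y\in\sqrt{-1}\,\R x$.
\item[(b)] If $Q$ is a Hermitian operator of rank at most two and $\trace(P_iQ)=0$ for all $i$, then $Q=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
In (a) we have $\sA_\Phi(x+y)=\sA_\Phi(x-y)$, so $x+y=\omega(x-y)$ with $|\omega|=1$. Since $x\ne0$ we have $\omega\ne-1$. Hence $y=\frac{\omega-1}{\omega+1}x$, and this scalar is purely imaginary.

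In (b), if $Q=xx^*-yy^*$ then $\sA_\Phi(x)=\sA_\Phi(y)$, so $Q=0$. Otherwise $\pm Q=xx^*+yy^*$. Since the $P_i$ are positive semidefinite, $\sA_\Phi(x)=\sA_\Phi(y)=0$, so $x=y=0$.
\end{proof}

Lemma \ref{lem.inj} will give us subbundles of trivial bundles. The next lemma computes the Euler classes of their complements.

\begin{Lemma}\label{lem.euler}
Let $B$ be a complex Grassmannian, let $E\subset B\times\R^m$ be a real subbundle, and let $\eta$ be its orthogonal complement. Assume that $\rank\eta<\dim_\R B$. If there is a vector $w\in\R^m$ such that $S$ is trivial over
$$Z=\{b\in B\mid w\in E_b\},$$
then the rational Euler class of $\eta$ is zero.
\end{Lemma}
\begin{proof}
Projecting $w$ to $\eta$ gives a section which vanishes exactly on the closed set $Z$. Thus $e(\eta)$ restricts to zero on $B\smallsetminus Z$. A trivialization of $S$ over $Z$ extends to an open neighborhood $O$ of $Z$. Since $H^*(B)$ is generated by the Chern classes of $S$, every class $\gamma$ of positive degree restricts to zero on $O$. The open sets $O$ and $B\smallsetminus Z$ cover $B$, so $\gamma\cup e(\eta)=0$. As $e(\eta)$ is not of top degree, Poincar\'e duality shows that it is zero.
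\end{proof}

\begin{Prop}\label{Prop.proj}
Let $(u,v)$ be one of the pairs $(n,n)$, $(n-1,n)$, $(n-1,n-1)$ and put $k=2n-u-v$. Then there is a real bundle $\eta$ on $\P^u$ such that
$$H^{\oplus(v+1)}\oplus\eta\cong\P^u\times\R^{N-k+1}.$$
If $\rank\eta<2u$, then its rational Euler class is zero.
\end{Prop}
\begin{proof}
In the three cases let $(V_1,V_2)$ be, respectively,
$$(\C^M,\C^M),\qquad(\ker P_1,\C^M),\qquad(\ker P_1,\ker P_2).$$
Then $\dim V_1=u+1$ and $\dim V_2=v+1$. Moreover $\langle P_ix,y\rangle=0$ whenever $x\in V_1$, $y\in V_2$ and $i\le k$. On $\P^u=\Gr_1(V_1)$ consider the bundle $\Hom(S,V_2)\cong H^{\oplus(v+1)}$. Map it to the trivial bundle of rank $N-k+1$ by
$$f\mapsto\Big(\Re\langle P_{k+1}x,f(x)\rangle,\ \ldots,\ \Re\langle P_Nx,f(x)\rangle,\ \Im\langle x,f(x)\rangle\Big),$$
where $x$ is a unit vector in the fiber of $S$. This formula is real linear in $f$ and does not depend on the choice of $x$. If $f$ maps to zero, then Lemma \ref{lem.inj}(a) shows that $f(x)\in\sqrt{-1}\,\R x$, and the last coordinate forces $f(x)=0$. So the map is injective on every fiber. Let $E$ be its image and $\eta$ the orthogonal complement of $E$.

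Since $k\le2$, one of the coordinates corresponds to $P_3$. Let $w$ be the associated standard basis vector. If $w$ lies in the fiber of $E$ over the line $\C x$, then $P_3x\ne0$. Hence pairing with $\phi_3$ trivializes $S$ over the set $Z$ of Lemma \ref{lem.euler}.
\end{proof}

Let $\Herm(S)$ be the real rank $4$ bundle of Hermitian endomorphisms of the tautological bundle on $G=\Gr_2(\C^M)$.

\begin{Prop}\label{Prop.grass}
There is a real bundle $\eta$ on $G$ such that $\Herm(S)\oplus\eta\cong G\times\R^N$. If $N<4n$, then its rational Euler class is zero.
\end{Prop}
\begin{proof}
Extend a Hermitian endomorphism $Q$ of a plane by zero on the orthogonal complement of that plane. By Lemma \ref{lem.inj}(b), the map $Q\mapsto(\trace(P_iQ))_{i=1}^N$ identifies $\Herm(S)$ with a subbundle $E$ of $G\times\R^N$. Its complement $\eta$ has rank $N-4$, which is less than $\dim_\R G$ when $N<4n$.

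Apply Lemma \ref{lem.euler} with $w=(1,-1,0,\ldots,0)$. For $b\in Z$ there is a unique $Q_b\in\Herm(S_b)$ mapping to $w$, and it depends continuously on $b$. We have
$$\langle Q_b\phi_1,\phi_1\rangle=1,\qquad\langle Q_b\phi_2,\phi_2\rangle=-1.$$
So $Q_b$ has one positive and one negative eigenvalue, and $S|_Z=L_+\oplus L_-$ splits into the corresponding eigenlines. The first equation shows that $L_+$ is nowhere orthogonal to $\phi_1$. The second shows that $L_-$ is nowhere orthogonal to $\phi_2$. Both line bundles are therefore trivial.
\end{proof}

\subsection{Two characteristic numbers}

\begin{Lemma}\label{lem.numproj}
Let $u$ be even and let $\eta$ be a real bundle on $\P^u$ such that $H^{\oplus(u+1)}\oplus\eta$ is trivial. Then $w_2(\eta)=w_2(\P^u)$ and
$$\int_{\P^u}\hat A(\P^u)\,C(\eta)=\pm2^{-u}\binom{u}{u/2}.$$
\end{Lemma}
\begin{proof}
The bundle $T\P^u\oplus\eta$ is stably trivial, which gives the first claim. Since $C(\eta)=\cosh(h/2)^{-(u+1)}$, the integrand is $(h/\sinh h)^{u+1}$. Substituting $s=\sinh h$ we obtain
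$$\Res_{h=0}\frac{dh}{\sinh^{u+1}h}=[s^u](1+s^2)^{-1/2}=\pm2^{-u}\binom{u}{u/2}.\qedhere$$
\end{proof}

\begin{Lemma}\label{lem.numgrass}
Let $M$ be odd and let $\eta$ be a real bundle on $G$ such that $\Herm(S)\oplus\eta$ is trivial. Then $w_2(\eta)=w_2(G)$ and
$$\int_G\hat A(G)\,C(\eta)=2^{1-2n}\binom{n}{n/2}.$$
\end{Lemma}
\begin{proof}
Pull back to the flag manifold, which is injective on rational and mod $2$ cohomology. There $\Herm(S)$ is the sum of a trivial real plane bundle and a complex line bundle with first Chern class $a-b$. Hence $w_2(\eta)\equiv a+b$ and $C(\eta)=1/\cosh\frac{a-b}2$. Also $c_1(TG)=M(a+b)$, which proves the first claim because $M$ is odd.

The Chern roots of $\End(S)$ are $0,0,\pm(a-b)$, so
$$\hat A(G)=\left(\frac{a}{2\sinh\frac a2}\cdot\frac{b}{2\sinh\frac b2}\right)^M\left(\frac{2\sinh\frac{a-b}2}{a-b}\right)^2.$$
By \eqref{eq.integral} the integral equals
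$$J=-2\Res_{a=0}\Res_{b=0}\frac{\sinh^2\frac{a-b}2\ da\,db}{\cosh\frac{a-b}2\,\big(2\sinh\frac a2\big)^M\big(2\sinh\frac b2\big)^M}.$$
Put $s=\tanh\frac a2$, $t=\tanh\frac b2$ and $D=(1-s^2)(1-t^2)$. Then
$$da\,db=\frac{4\,ds\,dt}{D},\qquad\sinh\tfrac a2\sinh\tfrac b2=\frac{st}{\sqrt D},\qquad\frac{\sinh^2\frac{a-b}2}{\cosh\frac{a-b}2}=\frac{(s-t)^2}{(1-st)\sqrt D}.$$
Using $(s-t)^2=(1-st)^2-D$ we find
$$J=-2^{1-2n}\,[s^nt^n]\,\frac{(s-t)^2D^{n/2-1}}{1-st}=2^{1-2n}\,[s^nt^n]\left(\frac{D^{n/2}}{1-st}-(1-st)D^{n/2-1}\right).$$
The polynomial $(1-st)D^{n/2-1}$ has degree $n-1$ in $s$, so it does not contribute. The other term contributes $\sum_j\binom{n/2}{j}^2=\binom{n}{n/2}$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{Thm.lower}}
Enlarging $\Phi$ preserves phase retrieval. In each case it therefore suffices to rule out a single value of $N$, namely one less than the asserted bound.

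\medskip
\noindent\emph{Case 1: $\alpha\ge2$ is arbitrary and $N=4M-2\alpha-2=4n+2-2\alpha$.}
Proposition \ref{Prop.proj} with $(u,v)=(n-1,n)$ gives a bundle $\eta$ on $\P^{n-1}$ of rank $2(n-\alpha)$ such that $H^{\oplus(n+1)}\oplus\eta$ is trivial. Since $\alpha\ge2$ we have $0<\rank\eta<2(n-1)$, so the Euler class of $\eta$ is zero. By Theorem \ref{Thm.int}(a) with $c=-(n+1)h$, the class
\begin{equation}\label{eq.chern}
2^{n-\alpha-1}\big(e^{h/2}\cosh(h/2)\big)^{-(n+1)}=2^{n-\alpha-1}\Big(1+\frac z2\Big)^{-(n+1)}
\end{equation}
lies in $\Z[z]/(z^n)$. However, its coefficient of $z^{n-1}$ is
$$\pm2^{-\alpha}\binom{2n-1}{n-1}=\pm2^{-\alpha-1}\binom{2n}{n},$$
which is not an integer. This proves that $N\ge4M-2\alpha-1$ for all $M$ with $\alpha\geq 2$.

\medskip
\noindent\emph{Case 2: $M$ is odd and $\alpha\equiv3\bmod4$, or $M$ is even and $\alpha\equiv0\bmod4$; and $N=4M-2\alpha-1$.}
Let $u=n$ if $M$ is odd and $u=n-1$ if $M$ is even. Then $u$ is even. In the first situation $\alpha(u)=\alpha$ and in the second $\alpha(u)=\alpha-1$, so $\alpha(u)\equiv3\bmod4$ in both. Apply Proposition \ref{Prop.proj} to the pair $(u,u)$. In both situations we get a bundle $\eta$ on $\P^u$ of rank
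$$2l=2n+2-2\alpha=2u+2-2\alpha(u)$$
such that $H^{\oplus(u+1)}\oplus\eta$ is trivial. Since $0<2l<2u$, its Euler class is zero. The numbers $2u$ and $2l$ are divisible by $4$, and $2u+2l\equiv4\bmod8$. By Lemma \ref{lem.numproj} and Theorem \ref{Thm.int}(b), the integer
$$2^{l-1}\cdot2^{-u}\binom{u}{u/2}=2^{-\alpha(u)}\binom{u}{u/2}$$
is even. But it is odd, because $\alpha(u/2)=\alpha(u)$.

\medskip
\noindent\emph{Case 3: $M$ is odd, $\alpha\equiv0\bmod4$ and $N=4M-2\alpha$.}
Here $N=4n+4-2\alpha<4n$. Proposition \ref{Prop.grass} gives a bundle $\eta$ on $G$ of rank $2l=4n-2\alpha$ with zero Euler class. Since $n$ is even and $\alpha\equiv0\bmod4$, we have $2l\equiv0$ and $\dim_\R G\equiv4$ modulo $8$. By Lemma \ref{lem.numgrass} and Theorem \ref{Thm.int}(b), the integer
$$2^{2n-\alpha-1}\cdot2^{1-2n}\binom{n}{n/2}=2^{-\alpha}\binom{n}{n/2}$$
is even. Again it is odd. This contradiction completes the proof of the bounds on $N$.

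Finally, $\alpha\ge2$ implies $M\ge4$. A collection of rank one projections admitting phase retrieval then has at least $M\geq 4$ members, so the bounds apply to $m(M)$. \qed

\subsection{An example}
Suppose that $18$ vectors admit phase retrieval in $\C^6$. The lines orthogonal to the first vector form a $\P^4$. Over this $\P^4$ the bundle $H^{\oplus6}$ embeds in the trivial bundle $\R^{18}$, with a complement $\eta$ of rank $6$. The lines which are also orthogonal to the third vector contain a $\P^3$, over which the third measurement gives a nowhere zero section of $\eta$. So $e(\eta)=0$, and the class \eqref{eq.chern} would be the Chern character of a vector bundle. This class is
$$4\Big(1+\frac z2\Big)^{-6}=4-12z+21z^2-28z^3+\frac{63}2z^4,$$
and the last coefficient shows that no such collection of vectors exists.

\section{Proof of Theorem \ref{Thm.exact}}
To match the lower bound we need the following construction.

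\begin{Prop}\label{Prop.upper}
For every $M\ge2$ we have $m(M)\le4M-3-\alpha$.
\end{Prop}

We identify $\C^M$ with the space of complex polynomials in $t$ of degree at most $n$. Write each polynomial as $p=x+\sqrt{-1}\,y$, where $x$ and $y$ have real coefficients. A real skew-symmetric bilinear form $\omega$ on real polynomials defines a Hermitian form $p\mapsto\omega(x,y)$.

We say that a list of Hermitian forms admits phase retrieval if its values determine $p$ up to phase. This property depends only on the real span of the list. It is also an open condition on the list. Indeed, it says that the associated linear functionals have no common non-zero root in the cone $\{pp^*-qq^*\}$, and this cone is closed, being the set of Hermitian matrices with at most one positive and at most one negative eigenvalue.

\subsection{A collection of Hermitian forms}
For each $j\geq 0$ with $2^j\le n$ put $n_j=\lfloor n/2^j\rfloor$. By Legendre's formula, $\sum_jn_j=2n-\alpha$. For a fixed $j$, put $s=t^{2^j}$ and expand a real polynomial of degree at most $n$ as
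$$x=\sum_{a=0}^{2^j-1}t^ax_a(s),\qquad\deg x_a\le n_j.$$
Let $x_a^+$ and $x_a^-$ be the even and odd parts of $x_a(s)$. Define
$$\omega_j(x,y)=\sum_a\big(x_a^+y_a^--x_a^-y_a^+\big)=\frac12\sum_a\big(x_a(-s)y_a(s)-x_a(s)y_a(-s)\big).$$
This is an odd polynomial in $s$ of degree at most $2n_j-1$. Its coefficients are therefore $n_j$ skew-symmetric forms in $(x,y)$.

\begin{Lemma}\label{lem.forms}
The $2n+1$ coefficients of $x^2+y^2$, together with the $2n-\alpha$ coefficients of the polynomials $\omega_j(x,y)$, admit phase retrieval.
\end{Lemma}
\begin{proof}
Suppose that these forms agree on $p$ and $q$. Then $p\bar p=q\bar q$, where the bar conjugates coefficients, and we may assume that $p,q\neq0$. Write $p=gp_1$ and $q=gq_1$ with $p_1,q_1$ coprime. Then $p_1\bar p_1=q_1\bar q_1$, so $q_1$ is a unimodular multiple of $\bar p_1$. After changing the phase of $q$ we have
$$p=g\,(X+\sqrt{-1}\,Y),\qquad q=g\,(X-\sqrt{-1}\,Y),$$
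where $X,Y$ are coprime real polynomials. It suffices to show that $X$ and $Y$ are constant.

Write $g=g_1+\sqrt{-1}\,g_2$ with $g_1,g_2$ real. The Hermitian form associated to a skew-symmetric form $\omega$ takes values on $p$ and $q$ which differ by $2\omega(g_1X,g_1Y)+2\omega(g_2X,g_2Y)$. Hence
\begin{equation}\label{eq.level}
\omega_j(g_1X,g_1Y)+\omega_j(g_2X,g_2Y)=0\qquad\text{whenever }2^j\le n.
\end{equation}
Suppose inductively that $X$ and $Y$ are polynomials in $s=t^{2^j}$, where $2^j\le n$, and regard them as functions of $s$. Expanding $g_k=\sum_at^ag_{k,a}(s)$, equation \eqref{eq.level} becomes
$$\Big(\sum_{k,a}g_{k,a}(s)\,g_{k,a}(-s)\Big)\big(X(-s)Y(s)-X(s)Y(-s)\big)=0.$$
For purely imaginary $s$ the first factor equals $\sum|g_{k,a}(s)|^2$, so it is not the zero polynomial. Thus the second factor vanishes. Since $X$ and $Y$ are coprime, $(X(-s),Y(-s))$ is a constant multiple of $(X(s),Y(s))$, and setting $s=0$ shows that the constant is $1$. So $X$ and $Y$ are polynomials in $t^{2^{j+1}}$. By induction they are polynomials in $t^{2^j}$ for some $2^j>n$, and so they are constant.
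\end{proof}

\subsection{Reduction to rank one}
Consider the set of exponents
$$U=\{2^jk\mid 2^j\le n,\ k\text{ odd},\ 1\le k\le2n_j-1\},$$
which has $2n-\alpha$ elements. With notation as above, define real linear operators $L_j$ and skew-symmetric bilinear maps $F_j$ by
$$L_jy=\sum_at^{-a}y_a^-(s),\qquad F_j(x,y)=x\,L_jy-y\,L_jx.$$
Note that $L_jy$ is a polynomial in $t$ without constant term, of degree at most $2^jn_j$.

\begin{Lemma}\label{lem.support}
Every exponent of $t$ occurring in $F_j(x,y)$ lies in $U$. The terms whose exponent is divisible by $2^j$ add up to $\omega_j(x,y)$.
\end{Lemma}
\begin{proof}
We have $F_j(x,y)=\sum_{a,b}t^{a-b}(x_ay_b^--y_ax_b^-)$. The exponents divisible by $2^j$ come from the terms with $a=b$. These terms add up to $\omega_j(x,y)$, whose exponents lie in $U$. Any other exponent has the form $2^ik$ with $i<j$ and $k$ odd, and it lies between $1$ and $n+2^jn_j$. Then $k\le n_i+2^{j-i}n_j\le2n_i$. Since $k$ is odd, $2^ik\in U$.
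\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop.upper}]
For $\epsilon>0$ put $L=\sum_j\epsilon^jL_j$ and $F(x,y)=x\,Ly-y\,Lx$. By Lemma \ref{lem.support}, all exponents of $F$ lie in $U$. Let $2^ik\in U$ with $k$ odd. The same lemma shows that $F_j$ has no term of degree $2^ik$ when $j<i$, because $\omega_j$ is odd in $t^{2^j}$. So the coefficient of $t^{2^ik}$ in $F$, divided by $\epsilon^i$, tends to the corresponding coefficient of $\omega_i$ as $\epsilon\to0$. By Lemma \ref{lem.forms} and openness, we can fix $\epsilon$ so that the coefficients of $x^2+y^2$ and of $F(x,y)$ admit phase retrieval.

Choose a set $\Sigma$ of $2n+1$ real numbers and a set $T$ of $2n-\alpha$ positive real numbers. By Descartes' rule of signs, a real polynomial with exponents in $U$ is determined by its values on $T$. Hence the forms
\begin{equation}\label{eq.values}
|p(\sigma)|^2\quad(\sigma\in\Sigma),\qquad F(x,y)(\tau)\quad(\tau\in T)
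\end{equation}
admit phase retrieval.

Extend $L$ complex linearly. For $\kappa>0$ consider the $4n+1-\alpha=4M-3-\alpha$ forms
\begin{equation}\label{eq.frame}
|p(\sigma)|^2\quad(\sigma\in\Sigma),\qquad\big|p(\tau)-\sqrt{-1}\,\kappa\,(Lp)(\tau)\big|^2\quad(\tau\in T).
\end{equation}
Each of them is the squared modulus of a complex linear functional. The form indexed by $\tau$ equals
$$|p(\tau)|^2+2\kappa\,F(x,y)(\tau)+\kappa^2\,|(Lp)(\tau)|^2,$$
and $|p(\tau)|^2$ lies in the span of the forms $|p(\sigma)|^2$. So the span of \eqref{eq.frame} contains the forms $F(x,y)(\tau)+\frac\kappa2|(Lp)(\tau)|^2$ for $\tau\in T$. By \eqref{eq.values} and openness, the list \eqref{eq.frame} admits phase retrieval for small $\kappa$. Its members are positive multiples of rank one projections.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{Thm.exact}}
By Proposition \ref{Prop.upper} it remains to check the lower bounds. When $\alpha=1$, the bound $m(M)\ge4M-4$ is proved in \cite{BCMN,CEHV}. When $\alpha=2$, Theorem \ref{Thm.lower} gives $m(M)\ge4M-5$. For odd $M$ it gives $4M-6$ when $\alpha=3$ and $4M-7$ when $\alpha=4$. In each of these cases the bound equals $4M-3-\alpha$. For even $M$ it gives $4M-7$ when $\alpha=3$ and $4M-8$ when $\alpha=4$, and these equal $4M-4-\alpha$. \qed

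\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary \ref{cor.small}]
We have $\alpha(5)=2$, so $m(6)=19$. The smallest even number with five ones in its binary expansion is $62$, so $\alpha\le4$ for every odd $M\le61$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.gap}]
Here $\alpha=2$, so $m(M)=4M-5$ by Theorem \ref{Thm.exact}. For even $M\ge4$ it is shown in \cite{HMW} that there are $4M-4-\alpha$ Hermitian forms which admit phase retrieval; see also \cite{WX}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} M.~F. Atiyah and F.~Hirzebruch, \emph{Quelques th\'eor\`emes de non-plongement pour les vari\'et\'es diff\'erentiables}, Bull. Soc. Math. France \textbf{87} (1959), 383--396.

\bibitem{BCE} R.~Balan, P.~Casazza and D.~Edidin, \emph{On signal reconstruction without phase}, Appl. Comput. Harmon. Anal. \textbf{20} (2006), 345--356.

\bibitem{BCMN} A.~S. Bandeira, J.~Cahill, D.~G. Mixon and A.~A. Nelson, \emph{Saving phase: injectivity and stability for phase retrieval}, Appl. Comput. Harmon. Anal. \textbf{37} (2014), 106--125.

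\bibitem{CEHV} A.~Conca, D.~Edidin, M.~Hering and C.~Vinzant, \emph{An algebraic characterization of injectivity in phase retrieval}, Appl. Comput. Harmon. Anal. \textbf{38} (2015), 346--356.

\bibitem{Edi} D.~Edidin, \emph{Projections and phase retrieval}, Appl. Comput. Harmon. Anal. \textbf{42} (2017), 350--359.

\bibitem{HMW} T.~Heinosaari, L.~Mazzarella and M.~M. Wolf, \emph{Quantum tomography under prior information}, Comm. Math. Phys. \textbf{318} (2013), 355--374.

\bibitem{HK} M.~Huang and J.~Kim, \emph{Phase retrieval in $\C^4$ requires exactly eleven measurements}, arXiv:2607.27719.

\bibitem{Kim} M.~Kim, \emph{Nineteen vectors and a certificate of their phase-retrieval injectivity in $\C^6$}, arXiv:2608.06822.

\bibitem{LM} H.~B. Lawson and M.-L. Michelsohn, \emph{Spin geometry}, Princeton University Press, 1989.

\bibitem{May} K.~H. Mayer, \emph{Elliptische Differentialoperatoren und Ganzzahligkeitss\"atze f\"ur charakteristische Zahlen}, Topology \textbf{4} (1965), 295--313.

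\bibitem{Mil} R.~J. Milgram, \emph{Immersing projective spaces}, Ann. of Math. (2) \textbf{85} (1967), 473--482.

\bibitem{Vin} C.~Vinzant, \emph{A small frame and a certificate of its injectivity}, Proc. International Conference on Sampling Theory and Applications (SampTA), 2015, 197--200.

\bibitem{WX} Y.~Wang and Z.~Xu, \emph{Generalized phase retrieval: measurement number, matrix recovery and beyond}, Appl. Comput. Harmon. Anal. \textbf{47} (2019), 423--446.

\end{thebibliography}
\end{document}
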